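\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf A short derivation of the membrane energy\\
for thin films with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $3d$--$2d$ $\Gamma$-convergence theorems of Eleuteri, Prinari and Zappale
for clamped films with point dependent growth are obtained from one short
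argument, together with their lower semicontinuity theorems. The energy density
is truncated to linear growth before the limit is taken, and the truncation is
removed afterwards at each point separately. No result on variable exponent
functionals is used. The argument also shows that $L^1$ convergence of the
exponents suffices for nonconvex densities.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A hyperelastic film of thickness $\eps\in(0,1]$ occupies the cylinder
$\omega\times(-\eps/2,\eps/2)$, where $\omega\subset\R^2$ is a bounded open set
with Lipschitz boundary, and its equilibria minimize the stored energy. After
dividing by $\eps$ and stretching the transverse variable, this energy takes the
form
\[
\int_\Omega f_\eps(x,\nabla_\eps u)\,dx,\qquad
\Omega:=\omega\times(-1/2,1/2),\qquad
\nabla_\eps u:=\big(\nabla_\alpha u,\tfrac1\eps\nabla_3u\big).
\]
We write $x=(x_\alpha,x_3)$ and
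$\xi=(\xi_\alpha,\xi_3)\in\R^{3\times2}\times\R^3$. For densities with a fixed
polynomial growth, the limit as $\eps\to0^+$ was found by Le Dret and Raoult
\cite{LDR}; see \cite{ABP} for strings and \cite{BFF} for inhomogeneous films.
Eleuteri, Prinari and Zappale \cite{EPZ} treated densities whose growth exponent
depends on the point and, through the rescaling, on $\eps$. The purpose of this
paper is to give a simpler proof of their results.

For an open set $U\subset\R^N$, let $\mathcal P_b(U)$ be the class of measurable
functions $p$ on $U$ with $1<p^-:=\essinf p\le p^+:=\esssup p<+\infty$. Let
$\mathcal P_b^{log}(U)$ consist of those which, for some $\gamma>0$, satisfy
\begin{equation}\label{log}
|p(x)-p(y)|\le\frac{\gamma}{|\log|x-y||}
\qquad\text{for }x,y\in U,\ 0<|x-y|<\tfrac12 .
\end{equation}
We denote by $Qg$ the quasiconvex envelope of $g$ in the matrix variable. The
first statement concerns lower semicontinuity.

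\begin{thm}\label{thm:lsc}
Let $U\subset\R^N$ be open. Let $W:U\times\R^{d\times N}\to[0,+\infty)$ be
measurable in $x$ and quasiconvex in $\xi$, with $W(x,\xi)\le C_2(1+|\xi|)$. Let
$p_k\to p_0$ and $a_k\to a_0\ge0$ in $L^\infty(U)$, where
$p_0\in\mathcal P_b(A)$ for every open $A\Subset U$. Suppose that $a_k\ge0$ for
all $k$, or that $|U|<+\infty$. If $v_k\in W^{1,1}(U;\R^d)$, $v_k\wto v$ in
$L^1(U;\R^d)$ and
\[
S:=\sup_k\int_U|\nabla v_k|^{p_k(x)}dx<+\infty,
\]
then $v\in W^{1,1}_{\rm loc}(U;\R^d)$, $|\nabla v|\in L^{p_0(\cdot)}(U)$ and
\begin{equation}\label{lsc}
\int_Ua_0W^{p_0(x)}(x,\nabla v)\,dx\le
\liminf_{k\to\infty}\int_Ua_kW^{p_k(x)}(x,\nabla v_k)\,dx .
\end{equation}
If $p_0$ is continuous, then $v\in W^{1,p_0(\cdot)}_{\rm loc}(U;\R^d)$.
\end{thm}

This gives \cite[Theorems 1.1 and 1.2]{EPZ} without their assumption that $p_0$
is locally $\log$-H\"older continuous. The alternative ``$a_k\ge0$ or
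$|U|<+\infty$'' is not written in \cite[Theorem 1.2]{EPZ}, but some such
condition is needed: take $U=\R^N$, $W\equiv1$, $v_k\equiv0$ and
$a_k\equiv-1/k$.

We turn to dimensional reduction. Fix $p\in\mathcal P_b(\Omega)$ and put
$p_\eps(x):=p(x_\alpha,\eps x_3)$. The film is clamped on
$\partial_L\Omega:=\partial\omega\times(-1/2,1/2)$. As in \cite{EPZ}, let
$W^{1,p^-}_{0,\partial_L\Omega}(\Omega;\R^3)$ be the closure in
$W^{1,p^-}(\Omega;\R^3)$ of the maps in $W^{1,p^-}_{\rm loc}(\R^3;\R^3)$ that
vanish near $\partial_L\Omega$. Define $\F_\eps:L^1(\Omega;\R^3)\to[0,+\infty]$
by
\begin{equation}\label{Feps}
\F_\eps(u):=\begin{cases}
\displaystyle\int_\Omega f_\eps(x,\nabla_\eps u)\,dx
&\text{if }u\in W^{1,p^-}_{0,\partial_L\Omega}(\Omega;\R^3)
\cap W^{1,p_\eps(\cdot)}(\Omega;\R^3),\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
Functions on $\omega$ are identified with functions on $\Omega$ that do not
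depend on $x_3$. The main result is the following.

\begin{thm}\label{thm:main}
Let $p\in\mathcal P_b(\Omega)$ and $p_0\in\mathcal P_b^{log}(\omega)$. Let
$f_\eps:\Omega\times\R^{3\times3}\to[0,+\infty)$ and
$f:\omega\times\R^{3\times3}\to[0,+\infty)$ be Carath\'eodory integrands. Assume
that for some $L\ge1$, a.e.\ $x$ and all $\xi$ and $\eps$,
\begin{equation}\label{H1}
f_\eps(x,\xi)\ge\tfrac1L|\xi|^{p^-}-L,\qquad
\tfrac1L|\xi|^{p_0(x_\alpha)}-L\le f(x_\alpha,\xi)
\le L\big(1+|\xi|^{p_0(x_\alpha)}\big),
\end{equation}
and that
\begin{equation}\label{H2}
\lim_{\eps\to0^+}\int_\Omega\sup_{|\xi|\le R}
|f_\eps(x,\xi)-f(x_\alpha,\xi)|\,dx=0\qquad\text{for every }R>0.
\end{equation}
Put $f_0(x_\alpha,\xi_\alpha):=\inf_{\xi_3\in\R^3}f(x_\alpha,\xi_\alpha,\xi_3)$.
Then, as $\eps\to0^+$, the family $\{\F_\eps\}$ $\Gamma$-converges, both in
$L^1(\Omega;\R^3)$ and in $L^{p_0(\cdot)}(\Omega;\R^3)$, to
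\begin{equation}\label{F}
\F(u):=\begin{cases}
\displaystyle\int_\omega Qf_0(x_\alpha,\nabla_\alpha u)\,dx_\alpha
&\text{if }u\in W^{1,p_0(\cdot)}_0(\omega;\R^3),\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

The three models of \cite{EPZ} are special cases.

\begin{cor}\label{cor:models}
Let $p\in\mathcal P_b(\Omega)$ and $p_0\in\mathcal P_b^{log}(\omega)$, and
assume that $p_\eps\to p_0$ in $L^1(\Omega)$. The conclusion of Theorem
{\rm\ref{thm:main}} holds in the following cases, where $C_1,C_2>0$.
\begin{enumerate}
\item[{\rm(i)}] $f_\eps(x,\xi)=h(x_\alpha,\eps x_3,p_\eps(x),\xi)$, where
$h:\omega\times(-1/2,1/2)\times[1,+\infty)\times\R^{3\times3}\to[0,+\infty)$ is
measurable in the first variable, jointly continuous in the others, and
\[
C_1|\xi|^q-\tfrac1{C_1}\le h(x_\alpha,y,q,\xi)\le C_2(1+|\xi|^q).
\]
Here $f_0(x_\alpha,\xi_\alpha)=
\inf_{\xi_3}h(x_\alpha,0,p_0(x_\alpha),\xi_\alpha,\xi_3)$. If $h$ is convex in
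$\xi$, then $Qf_0=f_0$.
\item[{\rm(ii)}] $f_\eps(x,\xi)=a(x_\alpha,\eps x_3)W^{p_\eps(x)}(x_\alpha,\xi)$,
where $a\in L^\infty(\Omega)$, $\inf a>0$,
$a(x_\alpha,\eps x_3)\to a_0(x_\alpha)$ in $L^1(\Omega)$, and
$W:\omega\times\R^{3\times3}\to[0,+\infty)$ is a Carath\'eodory integrand with
\[
C_1|\xi|-\tfrac1{C_1}\le W(x_\alpha,\xi)\le C_2(1+|\xi|).
\]
Here $Qf_0=a_0\,Q(W_0^{p_0(x_\alpha)})$, with $W_0:=\inf_{\xi_3}W$.
\end{enumerate}
\end{cor}

Case (i) with $h$ convex in $\xi$ is \cite[Theorem 1.3]{EPZ}. Case (ii) contains
\cite[Theorem 1.4]{EPZ} when $a\equiv1$, and \cite[Theorem 1.5]{EPZ} when $W$
does not depend on $x_\alpha$. Those two theorems also assume that $W$ is
uniformly continuous in $\xi$ and that the exponents and weights converge in
$L^\infty$.

In \cite{EPZ} the convex case rests on the theorem of De Giorgi and Ioffe. In the
nonconvex cases, the lower bound compares $p_\eps$ with $p_0-\delta$, applies the
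semicontinuity theorem of Mingione and Mucci \cite{MM}, and then uses the
continuity of $q\mapsto Q(W_0^q)$. The upper bound applies the relaxation theorem
of Sychev \cite{Sy}, which is based on Young measures, and a compact embedding of
variable exponent spaces. None of these tools is needed here, and the cases are
not distinguished.

The reason is that two exponents never have to be compared. For the lower bound
we replace $f_0$ by $\min\{f_0,j(1+|\xi_\alpha|)\}$. Large gradients then
contribute little, so the dependence of the density on $\eps$ is harmless, and
the classical semicontinuity theorem applies. It remains to let $j\to\infty$ in
the quasiconvex envelope. This is done at a fixed point $x_\alpha$, where the
exponent is a number. The upper bound is an explicit construction for smooth
maps, which involves only bounded gradients. Condition \eqref{log} serves only to
approximate by smooth maps. Besides basic facts on Sobolev spaces, we quote
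Dacorogna's formula, the semicontinuity theorem for linear growth, the
Hardy--Littlewood maximal theorem and the Riemann--Lebesgue lemma.

The individual ingredients are known; what we add is their use to shorten and
unify the proofs of \cite{EPZ}. The approximation of quasiconvex functions from
below goes back to Marcellini \cite{Ma} and, with approximants of linear growth,
to Kristensen \cite{Kr}. For integrands that are not quasiconvex, a result like
our Lemma \ref{lem:key} is proved by Conti, Focardi and Iurlano
\cite[Proposition 2.3]{CFI}. As in their proof, we use Lipschitz truncation in
the manner of Zhang \cite{Zh}, and our averaging over the truncation level is a
continuous form of the choice of a good level in \cite{DMS}. Sychev \cite{Sy}
already reduces $p(x)$-growth to a constant exponent at each point, through
Kristensen's characterization of gradient Young measures. Bertazzoni, Harjulehto,
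H\"ast\"o and Zappale \cite{BHHZ} approximate by functionals of linear growth to
relax $\int f(\nabla u)^{p(x)}dx$ for a fixed $\log$-H\"older exponent.
Semicontinuity for locally uniformly convergent integrands is studied by Li
\cite{Li}. The recovery sequence combines the ansatz of \cite{LDR} with the usual
periodic oscillations.

Section \ref{sec:prelim} fixes the notation and collects the tools. Section
\ref{sec:lsc} contains the two lemmas behind the lower bounds and the proof of
Theorem \ref{thm:lsc}. Theorem \ref{thm:main} and Corollary \ref{cor:models} are
proved in Section \ref{sec:dimred}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|E|$ for the Lebesgue measure of $E$, and $Y:=(0,1)^N$. The space
$W^{1,\infty}_0(U;\R^d)$ consists of the Lipschitz maps that vanish on
$\partial U$. A Carath\'eodory integrand is measurable in $x$ and, for a.e.\ $x$,
continuous in the other variables. The constant $C$ may change from line to line.

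\subsection{Quasiconvexity and $\Gamma$-convergence}

A function $g:\R^{d\times N}\to\R$ is quasiconvex if
$g(\xi)\le\int_Yg(\xi+\nabla\varphi)\,dy$ for all $\xi$ and all
$\varphi\in W^{1,\infty}_0(Y;\R^d)$. Convex functions are quasiconvex, and
quasiconvex functions are continuous. If $g\ge0$ is continuous, the greatest
quasiconvex function below $g$ is given by Dacorogna's formula
\cite[Theorem 6.9]{Dac}
\begin{equation}\label{Q}
Qg(\xi)=\inf\Big\{\int_Yg(\xi+\nabla\varphi)\,dy:\
\varphi\in W^{1,\infty}_0(Y;\R^d)\Big\}.
\end{equation}
By dominated convergence, the infimum may be restricted to $C_c^\infty(Y;\R^d)$,
and then to a countable $C^1$-dense subset of it. Hence $Qg$ is a Carath\'eodory
integrand whenever $g=g(x,\xi)\ge0$ is one.

We need the classical semicontinuity theorem only for linear growth.

\begin{thm}[{\cite[Theorem II.4]{AF}; see also \cite{Ma}}]\label{thm:AF}
Let $U\subset\R^N$ be bounded and open, and let $1<r<\infty$. Let $G$ be a
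Carath\'eodory integrand on $U\times\R^{d\times N}$, quasiconvex in $\xi$, with
$0\le G(x,\xi)\le C(1+|\xi|)$. If $u_k\wto u$ in $W^{1,r}(U;\R^d)$, then
$\int_UG(x,\nabla u)\,dx\le\liminf_k\int_UG(x,\nabla u_k)\,dx$.
\end{thm}

The Riemann--Lebesgue lemma is used in the following form
\cite[Lemma 5.2]{Al}. If $U$ is bounded and $\psi:U\times\R^N\to[0,+\infty)$ is
bounded, measurable in $x$, and continuous and $Y$-periodic in $y$, then
\begin{equation}\label{RL}
\lim_{m\to\infty}\int_U\psi(x,mx)\,dx=\int_U\int_Y\psi(x,y)\,dy\,dx .
\end{equation}

A family $\Gamma$-converges as $\eps\to0^+$ if it does so along every sequence
$\eps_k\to0^+$. The upper $\Gamma$-limit of a sequence of functionals is lower
semicontinuous \cite[Proposition 6.8]{DM}.

\subsection{Lipschitz truncation}

For $v\ge0$, extended by zero to $\R^N$, let
$Mv(x):=\sup_{\rho>0}\fint_{B(x,\rho)}v$. By the Hardy--Littlewood theorem
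\cite[Chapter I]{St}, $M$ is bounded on $L^r(\R^N)$ for $r>1$, and
\begin{equation}\label{weak}
|\{Mv>2\lambda\}|\le\frac{C}{\lambda}\int_{\{v>\lambda\}}v\,dx
\qquad\text{for }\lambda>0.
\end{equation}
The next lemma is standard \cite{AF,DMS}, and we recall its proof.

\begin{lemma}\label{lem:trunc}
Let $U\subset\R^N$ be a bounded open set with Lipschitz boundary. There is
$K=K(U,d)$ with the following property. If $u\in W^{1,1}_0(U;\R^d)$ and
$v:=|\nabla u|$, then $|u|+|\nabla u|\le KMv$ a.e., and for each $\lambda>0$
there is $u^\lambda\in W^{1,\infty}_0(U;\R^d)$ such that
\[
|u^\lambda|+|\nabla u^\lambda|\le K\lambda\ \text{ a.e.\ in }U,\qquad
(u^\lambda,\nabla u^\lambda)=(u,\nabla u)\ \text{ a.e.\ in }
U\cap\{Mv\le\lambda\}.
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero. Summing Poincar\'e's inequality over the balls
$B(x,2^{-i}\rho)$ gives $\fint_{B(x,\rho)}|u-u(x)|\le C\rho\,Mv(x)$ at every
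Lebesgue point $x$. Hence, for Lebesgue points $x,y\in U$,
\[
|u(x)-u(y)|\le C|x-y|\big(Mv(x)+Mv(y)\big),\qquad
|u(x)|\le C\dist(x,\partial U)\,Mv(x).
\]
The first bound uses $B(x,\rho)\subset B(y,2\rho)$ for $\rho=|x-y|$. The second
holds because $u$ vanishes on a fixed fraction of $B(x,2\dist(x,\partial U))$.
Together with $v\le Mv$, it gives $|u|+|\nabla u|\le KMv$. The map equal to $u$
at the Lebesgue points in $U\cap\{Mv\le\lambda\}$, and to $0$ outside $U$, is
$C\lambda$-Lipschitz. Let $u^\lambda$ be a $C\lambda$-Lipschitz extension of it
to $\R^N$. The gradients of $u$ and $u^\lambda$ agree a.e.\ on
$\{u=u^\lambda\}$.
\end{proof}

\subsection{Variable exponent Sobolev spaces}

For $p\in\mathcal P_b(U)$, the space $L^{p(\cdot)}(U)$ consists of the measurable
$u$ with $\int_U|u|^{p(x)}dx<+\infty$. A sequence tends to zero in its norm
exactly when these integrals tend to zero. The space $W^{1,p(\cdot)}(U)$ consists
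of the $u$ with $u,|\nabla u|\in L^{p(\cdot)}(U)$, and $W^{1,p(\cdot)}_0(U)$ is
the closure of its compactly supported elements. The only fact we need about
these spaces is well known \cite{DHHR,DMS}. We include a proof, whose first half
is Diening's argument \cite{Di}.

\begin{lemma}\label{lem:dens}
Let $U\subset\R^N$ be a bounded open set with Lipschitz boundary and let
$p\in\mathcal P_b^{log}(U)$. Then
\[
W^{1,p(\cdot)}_0(U;\R^d)=
\{u\in W^{1,1}_0(U;\R^d):\ |\nabla u|\in L^{p(\cdot)}(U)\},
\]
and $C_c^\infty(U;\R^d)$ is dense in this space.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Let $u$ belong to the right-hand side, and put
$v:=|\nabla u|$ and $s:=p/p^-\ge1$. For $x\in U$, $B=B(x,\rho)$ and
$m:=\fint_Bv$, we claim that $m^{s(x)}\le C(1+M(v^s)(x))$, with $C$ independent
of $x$ and $\rho$. Since $m\le C\rho^{-N}$, we may assume $\rho<1/2$. Put
$\sigma:=\inf_{B\cap U}s$. By \eqref{log},
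$0\le s(x)-\sigma\le\gamma/|\log\rho|$, so $m^{s(x)-\sigma}\le C$. By Jensen's
inequality, $m^\sigma\le\fint_Bv^\sigma\le1+M(v^s)(x)$. This proves the claim.

It follows that $(Mv)^p\le C(1+M(v^s))^{p^-}$, which is integrable on $U$ because
$v^s\in L^{p^-}(U)$. Lemma \ref{lem:trunc} now gives
$u\in W^{1,p(\cdot)}(U;\R^d)$ and
\[
\int_U\big(|u-u^\lambda|+|\nabla u-\nabla u^\lambda|\big)^{p(x)}dx
\le C\int_{U\cap\{Mv>\lambda\}}(Mv)^{p(x)}dx\to0
\qquad\text{as }\lambda\to\infty.
\]
Each $u^\lambda$ is a limit of $C_c^\infty$ maps in $W^{1,p^+}$, and hence in
$W^{1,p(\cdot)}$.
\end{proof}

\section{Lower semicontinuity results}\label{sec:lsc}

For $j\in\N$ and an integrand $g\ge0$, with or without dependence on $x$, set
\[
T_jg:=\min\{g,\ j(1+|\xi|)\}.
\]

\subsection{Truncation to linear growth}

The first lemma removes the truncation. It involves a single constant exponent.

\begin{lemma}\label{lem:key}
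Let $q>1$ and $L\ge1$. Let $g:\R^{d\times N}\to[0,+\infty)$ be continuous, with
$\frac1L|\xi|^q-L\le g(\xi)\le L(1+|\xi|^q)$. Then $Q(T_jg)$ increases pointwise
to $Qg$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The sequence is nondecreasing and lies below $Qg$. Fix $\xi$ and $\Lambda>1$, and
let $K=K(Y,d)$ be as in Lemma \ref{lem:trunc}. The constants $C$ below depend
only on $\xi,q,L,N,d$. For all sufficiently large $j$,
\begin{align}
g(\xi+\eta)&=T_jg(\xi+\eta)&&\text{if }|\eta|\le2K\Lambda,\label{a}\\
|\eta|\min\{|\eta|,\Lambda\}^{q-1}&\le C\big(1+T_jg(\xi+\eta)\big)
&&\text{for all }\eta.\label{b}
\end{align}
Indeed, the left-hand side of \eqref{b} is at most
$|\eta|^q\le C(1+g(\xi+\eta))$. It is also at most
$\Lambda^{q-1}|\eta|\le j(1+|\xi+\eta|)$ once $j\ge\Lambda^{q-1}(1+|\xi|)$.

Fix such a $j$ and any $\varphi\in W^{1,\infty}_0(Y;\R^d)$. Put
$v:=|\nabla\varphi|$ and $E:=\int_YT_jg(\xi+\nabla\varphi)\,dy$. For
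$1\le\lambda\le\Lambda$, test \eqref{Q} with the truncation $\varphi^{2\lambda}$
of Lemma \ref{lem:trunc}. On $\{Mv\le2\lambda\}$ we have
$g(\xi+\nabla\varphi^{2\lambda})=T_jg(\xi+\nabla\varphi)$ by \eqref{a}, and
elsewhere $g(\xi+\nabla\varphi^{2\lambda})\le C\lambda^q$. By \eqref{weak},
\[
Qg(\xi)-E\le C\lambda^q|\{Mv>2\lambda\}|
\le C\lambda^{q-1}\int_{\{v>\lambda\}}v\,dy .
\]
Integrate this inequality over $(1,\Lambda)$ with respect to $d\lambda/\lambda$.
Fubini's theorem and \eqref{b} give
\[
\big(Qg(\xi)-E\big)\log\Lambda
\le\frac{C}{q-1}\int_Yv\,\min\{v,\Lambda\}^{q-1}dy\le C(1+E).
\]
Minimizing over $\varphi$, and using $Q(T_jg)(\xi)\le g(\xi)\le C$, we obtain
$Qg(\xi)\le Q(T_jg)(\xi)+C/\log\Lambda$ for all large $j$. Since $\Lambda$ is
arbitrary, the lemma follows.
\end{proof}

The second lemma removes the dependence of the density on the parameter.

\begin{lemma}\label{lem:comp}
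Let $U\subset\R^N$ be bounded and open. Let $g_k,g,G$ be nonnegative
Carath\'eodory integrands on $U\times\R^{d\times N}$ such that $G\le T_jg$ for
some $j$ and
\begin{equation}\label{conv}
\lim_{k\to\infty}\int_U\sup_{|\xi|\le R}|g_k(x,\xi)-g(x,\xi)|\,dx=0
\qquad\text{for every }R>0.
\end{equation}
If $\{V_k\}$ is bounded in $L^r(U;\R^{d\times N})$ for some $r>1$, then
\[
\liminf_{k\to\infty}\int_UG(x,V_k)\,dx\le
\liminf_{k\to\infty}\int_Ug_k(x,V_k)\,dx .
\]
\end{lemma}

\begin{proof}
Let $R\ge1$. Using $G\le g$ for $|\xi|\le R$ and $G\le2j|\xi|$ for $|\xi|>R$, we
get
\[
G(x,\xi)\le g_k(x,\xi)+\sup_{|\eta|\le R}|g_k(x,\eta)-g(x,\eta)|
+2jR^{1-r}|\xi|^r .
\]
Put $\xi=V_k(x)$, integrate, and let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{rem}\label{rem:conv}
Let $g_k(x,\xi)=\Psi(x,z_k(x),\xi)$ and $g(x,\xi)=\Psi(x,z(x),\xi)$, where $\Psi$
is a Carath\'eodory integrand and $z_k\to z$ in measure. If $g_k$ and $g$ are
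uniformly bounded on each set $U\times\{|\xi|\le R\}$, then \eqref{conv} holds.
Indeed, every subsequence has a further one along which $z_k\to z$ a.e. Along it
the supremum in \eqref{conv} tends to zero a.e., and dominated convergence
applies.
\end{rem}

\subsection{Proof of Theorem \ref{thm:lsc}}

Suppose first that $a_k\ge0$. Fix $\tau>0$ and a smooth open set $A\Subset U$.
There is $r>1$ such that $p_k\ge r$ a.e.\ in $A$ for large $k$. Thus
$\{\nabla v_k\}$ is bounded in $L^r(A)$, and Poincar\'e's inequality gives
$v_k\wto v$ in $W^{1,r}(A;\R^d)$. By Remark \ref{rem:conv}, the integrands
\[
g_k:=a_kW^{p_k}+\tau|\xi|^{p_k},\qquad g:=a_0W^{p_0}+\tau|\xi|^{p_0}
\]
satisfy \eqref{conv} on $A$. Theorem \ref{thm:AF} and Lemma \ref{lem:comp},
applied to $G=Q(T_jg)$, yield
\[
\int_AQ(T_jg)(x,\nabla v)\,dx\le
\liminf_{k\to\infty}\int_Ua_kW^{p_k(x)}(x,\nabla v_k)\,dx+\tau S .
\]
For a.e.\ $x$, the function $g(x,\cdot)$ is quasiconvex by Jensen's inequality,
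and Lemma \ref{lem:key} applies to it with $q=p_0(x)$. Letting $j\to\infty$ and
then $A\uparrow U$, we may therefore replace the left-hand side by
$\int_Ug(x,\nabla v)\,dx$. The case $a_k=a_0=0$ gives
$\int_U|\nabla v|^{p_0(x)}dx\le S$. In general, $\tau\to0$ gives \eqref{lsc}.

If $|U|<+\infty$, the integrals $\int_UW^{p_k(x)}(x,\nabla v_k)\,dx$ are bounded
for large $k$. Replacing $a_k$ by $\max\{a_k,0\}$ then leaves the right-hand side
of \eqref{lsc} unchanged, and the first case applies.

Finally, let $p_0$ be continuous. Each point of $U$ lies in a ball $B\Subset U$
on which $q\le p_0\le q(N+1)/N$ for some $q\ge1$. By the Sobolev embedding,
$v\in W^{1,q}(B)\subset L^{q(N+1)/N}(B)\subset L^{p_0(\cdot)}(B)$. \qed

\section{Dimensional reduction}\label{sec:dimred}

In Subsections \ref{sub:comp}--\ref{sub:upper} we assume the hypotheses of
Theorem \ref{thm:main}, fix a sequence $\eps_k\to0^+$, and put $r:=p^-$.

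By \eqref{H1}, when $\xi_\alpha$ ranges over a bounded set, the infimum defining
$f_0(x_\alpha,\xi_\alpha)$ can be taken over a fixed closed ball. Hence $f_0$ is
a Carath\'eodory integrand. Moreover,
\begin{equation}\label{f0}
\tfrac1L|\xi_\alpha|^{p_0(x_\alpha)}-L\le Qf_0(x_\alpha,\xi_\alpha)
\le f_0(x_\alpha,\xi_\alpha)\le L\big(1+|\xi_\alpha|^{p_0(x_\alpha)}\big),
\end{equation}
because the leftmost function is convex in $\xi_\alpha$ and lies below $f_0$.

\subsection{Compactness}\label{sub:comp}

\begin{prop}\label{prop:comp}
If $\sup_k\F_{\eps_k}(u_k)<+\infty$, then $\{\nabla_{\eps_k}u_k\}$ is bounded in
$L^r(\Omega;\R^{3\times3})$. A subsequence of $\{u_k\}$ converges weakly in
$W^{1,r}(\Omega;\R^3)$, and strongly in $L^1(\Omega;\R^3)$, to some
$u\in W^{1,r}_0(\omega;\R^3)$.
\end{prop}

\begin{proof}
The bound follows from \eqref{H1}. It shows that $\{\nabla u_k\}$ is bounded and
$\nabla_3u_k\to0$ in $L^r$. Since $u_k$ has zero trace on $\partial_L\Omega$, the
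theorems of Poincar\'e and Rellich provide a convergent subsequence. Its limit is
independent of $x_3$ and has zero trace on $\partial_L\Omega$, so it belongs to
$W^{1,r}_0(\omega;\R^3)$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $u_k\to u$ in $L^1(\Omega;\R^3)$, then $\F(u)\le\liminf_k\F_{\eps_k}(u_k)$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the energies are finite and converge
to some $\ell<+\infty$. By Proposition \ref{prop:comp}, $u_k\wto u$ in
$W^{1,r}(\Omega;\R^3)$ and $u\in W^{1,r}_0(\omega;\R^3)$. Fix $j$ and define on
$\Omega\times\R^{3\times3}$
\[
G(x,\xi):=Q(T_jf_0)(x_\alpha,\xi_\alpha).
\]
This integrand is quasiconvex in $\xi$, since every horizontal slice of a test
function on $(0,1)^3$ is a test function on $(0,1)^2$. It satisfies
$0\le G\le T_jf$, and $G(x,\nabla u_k)=G(x,\nabla_{\eps_k}u_k)$ because $G$ does
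not depend on $\xi_3$. Theorem \ref{thm:AF} and Lemma \ref{lem:comp} give
\[
\int_\omega Q(T_jf_0)(x_\alpha,\nabla_\alpha u)\,dx_\alpha
\le\liminf_{k\to\infty}\int_\Omega G(x,\nabla_{\eps_k}u_k)\,dx\le\ell .
\]
Apply Lemma \ref{lem:key} to $f_0(x_\alpha,\cdot)$, with $q=p_0(x_\alpha)$, for
a.e.\ $x_\alpha$. By monotone convergence,
$\int_\omega Qf_0(x_\alpha,\nabla_\alpha u)\,dx_\alpha\le\ell$. Then
$|\nabla_\alpha u|\in L^{p_0(\cdot)}(\omega)$ by \eqref{f0}, so
$u\in W^{1,p_0(\cdot)}_0(\omega;\R^3)$ by Lemma \ref{lem:dens}. Hence
$\F(u)\le\ell$.
\end{proof}

\subsection{The upper bound}\label{sub:upper}

In this subsection $x$ denotes a point of $\omega$, $\nabla$ is the planar
gradient, and $Y=(0,1)^2$. We use twice the following elementary form of the
interchange of infimum and integral.

\begin{lemma}\label{lem:select}
Let $Z$ be a separable normed space. Let $H:\omega\times Z\to[0,+\infty)$ be
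measurable in $x$, continuous in $z$, and bounded on bounded sets. Then
\[
\inf\Big\{\int_\omega H\Big(x,\sum_{i=1}^n\theta_i(x)z_i\Big)dx:\
n\in\N,\ \theta_i\in C_c^\infty(\omega),\ z_i\in Z\Big\}
=\int_\omega\inf_{z\in Z}H(x,z)\,dx .
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is obvious. Let $\{z_i\}$ be dense in $Z$, and fix $n$.
Split $\omega$ into measurable sets $E_1,\dots,E_n$ such that
$H(x,z_i)=\min_{l\le n}H(x,z_l)$ on $E_i$. Each characteristic function
$\chi_{E_i}$ is an a.e.\ limit of functions in $C_c^\infty(\omega;[0,1])$. By
dominated convergence, the left-hand side is at most
$\int_\omega\min_{l\le n}H(x,z_l)\,dx$. Now let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\F''$ be the upper $\Gamma$-limit of $\{\F_{\eps_k}\}$ in
$L^{p_0(\cdot)}(\Omega;\R^3)$. Then $\F''(u)\le\F(u)$ for every
$u\in W^{1,p_0(\cdot)}_0(\omega;\R^3)$.
\end{prop}

\begin{proof}
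{\it Step 1: the transverse derivative.} For $u,w\in C_c^\infty(\omega;\R^3)$,
the maps $u_k:=u+\eps_kx_3w$ are admissible in \eqref{Feps}. We have $u_k\to u$
and $\nabla_{\eps_k}u_k\to(\nabla u,w)$ uniformly. By \eqref{H2} and dominated
convergence,
\[
\F''(u)\le\lim_{k\to\infty}\F_{\eps_k}(u_k)=\int_\omega f(x,\nabla u,w)\,dx .
\]
Lemma \ref{lem:select}, with $Z=\R^3$ and $H(x,z)=f(x,\nabla u(x),z)$, gives
\begin{equation}\label{step1}
\F''(u)\le\int_\omega f_0(x,\nabla u)\,dx
\qquad\text{for all }u\in C_c^\infty(\omega;\R^3).
\end{equation}

{\it Step 2: oscillations in the plane.} Fix $u\in C_c^\infty(\omega;\R^3)$. Let
$Z=C_c^\infty(Y;\R^3)$ with the $C^1$ norm, and put
\[
H(x,\varphi):=\int_Yf_0\big(x,\nabla u(x)+\nabla\varphi(y)\big)\,dy .
\]
Take $\theta_1,\dots,\theta_n\in C_c^\infty(\omega)$ and
$\varphi_1,\dots,\varphi_n\in Z$, the latter extended periodically. The maps
\[
u_m(x):=u(x)+\frac1m\sum_i\theta_i(x)\varphi_i(mx)
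\]
belong to $C_c^\infty(\omega;\R^3)$ and converge uniformly to $u$. Their
gradients are uniformly bounded and differ from
$\nabla u(x)+\sum_i\theta_i(x)\nabla\varphi_i(mx)$ by $O(1/m)$. This error is
negligible by dominated convergence, since $f_0(x,\cdot)$ is uniformly continuous
on bounded sets. The lower semicontinuity of $\F''$, \eqref{step1} and \eqref{RL}
therefore give
\[
\F''(u)\le\lim_{m\to\infty}\int_\omega f_0(x,\nabla u_m)\,dx
=\int_\omega H\Big(x,\sum_i\theta_i(x)\varphi_i\Big)dx .
\]
By \eqref{Q}, $\inf_{\varphi\in Z}H(x,\varphi)=Qf_0(x,\nabla u(x))$. Hence Lemma
\ref{lem:select} yields $\F''(u)\le\F(u)$.

{\it Step 3: density.} By \eqref{f0} and Vitali's convergence theorem, $\F$ is
continuous on $W^{1,p_0(\cdot)}_0(\omega;\R^3)$. Since $\F''$ is lower
semicontinuous, Lemma \ref{lem:dens} extends the inequality of Step 2 to the
whole of this space.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:models}}

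\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Convergence in $L^{p_0(\cdot)}(\Omega;\R^3)$ implies convergence in
$L^1(\Omega;\R^3)$. So Propositions \ref{prop:lower} and \ref{prop:upper} give
the lower and the upper bound in both topologies, along every sequence
$\eps_k\to0^+$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:models}}]
Take $f(x_\alpha,\xi):=h(x_\alpha,0,p_0(x_\alpha),\xi)$ in case (i), and
$f:=a_0W^{p_0}$ in case (ii). Almost everywhere, $p_\eps$ and $p_0$ take values
in $[p^-,p^+]$, and the weights take values in $[\inf a,\|a\|_\infty]$. In case
(ii) we also have $|\xi|^q\le C(1+W^q)$ and $W^q\le C(1+|\xi|^q)$, uniformly for
$q\in[p^-,p^+]$. Thus \eqref{H1} holds in both cases, and the densities are
uniformly bounded for $|\xi|\le R$. Condition \eqref{H2} follows from Remark
\ref{rem:conv}, with $z_\eps(x)=(\eps x_3,p_\eps(x))$ in case (i) and
$z_\eps(x)=(a(x_\alpha,\eps x_3),p_\eps(x))$ in case (ii).

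It remains to identify $Qf_0$. If $h$ is convex in $\xi$, then its partial
infimum $f_0$ is convex in $\xi_\alpha$, so $Qf_0=f_0$. In case (ii),
$f_0=a_0W_0^{p_0}$ because $t\mapsto t^q$ is continuous and increasing on
$[0,+\infty)$, and \eqref{Q} gives $Qf_0=a_0Q(W_0^{p_0})$.
\end{proof}

\end{document}
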